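\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Solvability of inverse spectral problems for multi-velocity\\[0.2cm] Sturm-Liouville systems and operators with involution}
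\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We extend the Gelfand-Levitan theorem to the matrix equation $-(PY')' + QY = \la WY$ with general positive definite coefficients $P(x)$ and $W(x)$, that is, to systems with several wave velocities. On the half-line, the spectral functions of all semibounded Hermitian potentials $Q \in W_{2,loc}^{-1}$ are characterized by one explicit condition. It involves $P$ and $W$ only through their geometric mean at $x = 0$. On a finite interval, for constant diagonal $P$ and $W$, we prove a solvability criterion, local solvability, and uniform Lipschitz stability. These results apply to the operator with involution $-\al u''(x) - u''(-x) + p(x)u(x) + q(x)u(-x)$ in the previously excluded case of real $|\al| > 1$. For every other $\al \ne \pm 1$, the inverse problem for this operator is shown to be exponentially unstable.

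\medskip

{\bf Keywords:} inverse spectral problems; spectral data characterization; matrix Sturm-Liouville operator; multi-velocity systems; involution; stability.

\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B20 34B24 34K29 34K08

\vspace{1cm}

\section{Introduction}

This paper deals with the existence of solutions of inverse spectral problems for the equation with involution
\begin{equation} \label{equ}
-\al u''(x) - u''(-x) + p(x)u(x) + q(x)u(-x) = \la u(x), \quad x \in (-1,1),
\end{equation}
and for the matrix Sturm-Liouville equation
\begin{equation} \label{eqY}
-(P(x)Y')' + Q(x)Y = \la W(x)Y,
\end{equation}
to which \eqref{equ} reduces. The $(m \times m)$ matrices $P$ and $W$ are known, and the potential $Q$ is sought. When $P$ and $W$ are positive definite, the square roots of the eigenvalues of $W^{-1}P$ are the wave velocities of the medium. Systems with several velocities describe, for instance, composite beams \cite{MNS}.

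Inverse spectral theory for \eqref{equ} was initiated by Bondarenko \cite{Bond}. She proved that five spectra determine $p$ and $q$ if $\al \in (-1,1) \cup (\mathbb C \setminus \mathbb R)$. Her method does not cover real $\al$ with $|\al| > 1$, which is exactly the case of two distinct real velocities. The question of which data actually occur was left open for all $\al$.

For the scalar Sturm-Liouville equation, this question is answered by the theorem of Gelfand, Levitan, and Krein (see \cite{GL, Mar}). For $P = W = I$ on a finite interval, characterizations are due to Chelkak and Korotyaev \cite{CK}, Mykytyuk and Trush \cite{MT}, and Bondarenko \cite{Bond-char}; see \cite{Bond-stab} for uniform stability. With several velocities there is no Liouville transform to this case, and much less is known. Belishev, Blagovestchenskii, Ivanov, and Pestov \cite{BBI, BI-char, BP} characterized the response functions of two-velocity systems that contain an additional unknown first-order term. In that larger class the solution depends on a free function. When the first-order term is prescribed, as in \eqref{eqY}, the coefficients were recovered on a small interval in \cite{BI-loc}. For smooth $(2 \times 2)$ systems, global uniqueness was proved by Morassi, Nakamura, and Sini \cite{MNS}, and stability from dynamical data by Rakesh and Sacks \cite{RS}. For first-order systems with several velocities, Lesch and Malamud \cite{LM} found sufficient conditions on the spectral function, which they showed to be necessary in special cases. We are not aware of a characterization for \eqref{eqY} with distinct velocities, even for $m = 2$ and constant $P$, $W$.

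Our main result, Theorem~\ref{thm:GL}, is such a characterization on the half-line. The size $m$ is arbitrary, $P(x)$ and $W(x)$ need not commute, and the velocities may cross. It says that a matrix measure $\mu$ on $[0,\iy)$ is the spectral function of a (unique) non-negative potential $Q \in W_{2,loc}^{-1}$ if and only if
\begin{equation} \label{GL}
\Omega(t) := \int_{[0,\iy)} \frac{1 - \cos \sqrt\la\, t}{\la}\, d\mu(\la) \in W^2_{2,loc}[0,\iy), \qquad \Omega'(0) = G(0)^{-1},
\end{equation}
where $G$ is the geometric mean of $P$ and $W$. So the velocities impose no restriction on the spectral function. For a finite interval, we obtain uniform Lipschitz stability (Theorem~\ref{thm:stab}), a solvability criterion (Theorem~\ref{thm:nsc}), and local solvability (Theorem~\ref{thm:loc}). For \eqref{equ} this yields a dichotomy. The inverse problem is well-posed for real $|\al| > 1$, and it is exponentially unstable in the whole range treated in \cite{Bond}.

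We solve the Riccati equation for the reflection coefficient in a Hardy space. This method, together with a nonlinear Plancherel identity, was introduced for the scalar Helmholtz equation by Sylvester, Winebrenner, and Gylys-Colwell \cite{SWG}; see also Simon's approach \cite{Sim}. The reduction to a first-order system is the Miura transform, used in \cite{KPST, MT}. Three further points are needed here. First, with several velocities the potential also converts waves traveling in the same direction into each other, but this conversion drops out of the Plancherel identity. Second, Nehari's theorem allows us to use this identity for measures with arbitrary singular part. Third, on a finite interval the conversion is strictly weaker than the reflection, which gives estimates up to the far endpoint.

Two limitations should be stated. On the half-line we treat only semibounded operators. On a finite interval, one condition of our criterion is expressed through the reconstruction procedure and not directly through the data (see Remark~\ref{rem:C}).

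Section~\ref{sec:prelim} derives the Riccati equation and studies its linear part. Sections~\ref{sec:half} and~\ref{sec:fin} are devoted to \eqref{eqY} on the half-line and on a finite interval, respectively. Section~\ref{sec:inv} returns to equation \eqref{equ}. An eigenvalue counting lemma is proved in the Appendix.

\section{Preliminaries} \label{sec:prelim}

Below, $|A|$ is the Hilbert-Schmidt norm of a matrix, $\langle A_1, A_2 \rangle = \tr A_2^\dagger A_1$, and $[A_1,A_2]$ is the commutator. The word ``contraction'' refers to the operator norm $|A|_{op}$. The letter $C$ denotes various constants.

\subsection{Reduction to the matrix form} \label{sec:red}

Following \cite{Bond}, put
$$
U = \frac{1}{\sqrt2}\begin{bmatrix} 1 & 1 \\ -1 & 1\end{bmatrix}, \quad
Y(x) = U\begin{bmatrix} u(x-1) \\ u(1-x)\end{bmatrix}, \quad
Q(x) = U\begin{bmatrix} p(x-1) & q(x-1) \\ q(1-x) & p(1-x)\end{bmatrix}U^\dagger.
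$$
Then \eqref{equ} becomes
\begin{equation} \label{eqinv}
-\diag\{\al+1, \al-1\}\, Y'' + Q(x)Y = \la Y, \quad x \in (0,1), \qquad Y_1'(1) = Y_2(1) = 0.
\end{equation}
For $\al > 1$, this is \eqref{eqY} with $P = \diag\{|\al+1|, |\al-1|\}$ and $W = I$. For $\al < -1$, the same holds after changing the signs of $Q$ and $\la$. The matrix $Q$ is Hermitian exactly when $p$ is real and $q(-x) = \overline{q(x)}$.

\subsection{Reduction to a Riccati equation}

Let $P$ and $W$ be positive definite, with entries in $W^1_{2,loc}[0,\iy)$. Let $Q = \sigma'$, where $\sigma \in L_{2,loc}[0,\iy)$. Equation \eqref{eqY} is understood as
$$
Y^{[1]} := PY' - \sigma Y, \qquad (Y^{[1]})' = -\sigma Y' - \la WY.
$$
The boundary condition $Y^{[1]}(0) = 0$ corresponds to the form
$$
\mathfrak q[Y] = \int \left( Y'^\dagger P Y' - Y'^\dagger \sigma Y - Y^\dagger \sigma Y' \right) dx.
$$
We call a Hermitian $\sigma$ \textit{non-negative} if $\mathfrak q[Y] \ge 0$ for all compactly supported $Y \in W_2^1[0,\iy)$. Adding $c\int_0^x W$ to $\sigma$ shifts $\la$ by $c$, so every semibounded case reduces to this one.

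Let $\Psi$ be the matrix solution for $\la = 0$ with $\Psi(0) = I$, $\Psi^{[1]}(0) = 0$. As long as $\Psi$ is invertible, $\omega := -\Psi^{[1]}\Psi^{-1}$ solves the Cauchy problem $\omega' = (\sigma - \omega)P^{-1}(\sigma - \omega)$, $\omega(0) = 0$. Thus $\tau := \sigma - \omega$ satisfies
\begin{equation} \label{miura}
\sigma = \tau + \omega, \qquad \omega(x) = \int_0^x \tau P^{-1}\tau\, dy.
\end{equation}
By uniqueness for this Cauchy problem, \eqref{miura} determines $\tau$, and $\tau$ is Hermitian if $\sigma$ is. Put $Z = PY' - \tau Y = Y^{[1]} + \omega Y$. In the Hermitian case, integration by parts gives the form on $(0,X)$:
\begin{equation} \label{form}
\mathfrak q[Y] = \int_0^X Z^\dagger P^{-1} Z\, dx - Y(X)^\dagger \omega(X) Y(X).
\end{equation}

\begin{lem} \label{lem:miura}
Formula \eqref{miura} is a bijection between Hermitian $\tau \in L_{2,loc}[0,\iy)$ and non-negative $\sigma$.
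\end{lem}

\begin{proof}
By \eqref{form}, each $\tau$ gives a non-negative $\sigma$. Conversely, let $\sigma$ be non-negative and $\Psi(x_0)v = 0$. The function equal to $\Psi v$ on $[0,x_0]$ and to zero afterwards makes $\mathfrak q$ vanish, so it is a minimizer. Hence it solves the equation on the whole half-line, and $v = 0$. So $\Psi$ is invertible everywhere.
\end{proof}

Let $G$ be the geometric mean of $P$ and $W$, that is, the positive definite solution of $GP^{-1}G = W$. Put
$$
B = G^{1/2}, \qquad D = BP^{-1}B = B^{-1}WB^{-1}, \qquad \cD A = DA + AD.
$$
The eigenvalues of $D(x)$ are the reciprocal velocities. Denote the smallest and the largest of them by $d_-(x)$ and $d_+(x)$, and put $t_\pm(x) = 2\int_0^x d_\pm\, dy$. The operator $\cD(x)$ is self-adjoint on $\mathbb C^{m \times m}$, and $2d_- \le \cD \le 2d_+$. Define $s$ and $k$ by
$$
s + k = B'B^{-1} + D\hat\tau, \qquad s - k = B^{-1}B' + \hat\tau D, \qquad \hat\tau = B^{-1}\tau B^{-1}.
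$$
Then $2s = B'B^{-1} + B^{-1}B' + \cD\hat\tau$. Hence $\tau \mapsto s$ is an affine bijection of $L_{2,loc}$, and
$$
k = k_0 + \Theta s, \qquad \Theta A := [D, \cD^{-1}A],
$$
where $k_0 \in L_{2,loc}$ depends only on $P$ and $W$. The matrix $s$ is Hermitian if and only if $\tau$ is, and then $k$ is skew-Hermitian.

Put $\la = -\ka^2$ and $f_\pm = BY \mp \ka^{-1}B^{-1}Z$. Since $Y' = P^{-1}(\tau Y + Z)$ and $Z' = -\tau P^{-1}Z - \la WY$, we get
\begin{equation} \label{sys}
f_+' = (k - \ka D)f_+ + sf_-, \qquad f_-' = (k + \ka D)f_- + sf_+.
\end{equation}
For matrix solutions, the reflection coefficient $R = f_-f_+^{-1}$ satisfies
\begin{equation} \label{ric}
R' = \ka\cD R + s + g(s,R), \qquad g(s,R) := [k,R] - RsR.
\end{equation}
If $Y(0) = -N(\la)Y^{[1]}(0)$ for these solutions, then $R(0,\ka) = S(\ka)$, where
\begin{equation} \label{cayley}
S = (F - I)(F + I)^{-1}, \qquad F(\ka) = \ka B(0)N(-\ka^2)B(0).
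\end{equation}

For Hermitian $\tau$, system \eqref{sys} implies
\begin{equation} \label{flux}
(f_+^\dagger f_+ - f_-^\dagger f_-)' = -2\re\ka\, (f_+^\dagger Df_+ + f_-^\dagger Df_-).
\end{equation}
So, if $\re\ka \ge 0$ and $R(X,\ka)$ is a contraction, then $R(x,\ka)$ exists and is a contraction for all $x \le X$. If $\re \ka = 0$, this holds for $x \ge X$ as well, and unitary values remain unitary.

A \textit{Schur function} is a contractive analytic matrix function in $\re\ka > 0$. A function $S$ is \textit{symmetric} if $S(\bar\ka) = S(\ka)^\dagger$; equation \eqref{ric} with Hermitian $\tau$ preserves this property. A \textit{Schur solution} is a solution of \eqref{ric} with Hermitian $\tau$ such that $R(x,\cdot)$ is a Schur function for every $x$. By continuous dependence on parameters, the boundary values of a solution solve \eqref{ric} for a.e.\ $\ka \in i\mathbb R$. Therefore:
\begin{equation} \label{maxpr}
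\text{if $R(0,\cdot)$ is a Schur function and $R(x,\cdot)$ is bounded and analytic, then it is a Schur function.}
\end{equation}

\subsection{The linear equation}

Let $\cH^2$ and $\cH^\iy$ be the Hardy spaces of matrix functions in $\re\ka > 0$, with the norms
$$
\|h\|^2 = \frac{1}{2\pi}\int_{\mathbb R}|h(i\xi)|^2 d\xi, \qquad \|h\|_\iy = \sup|h(\ka)|.
$$
The Laplace transform $r \mapsto \hat r$ is unitary from $L_2(0,\iy)$ onto $\cH^2$. We recall that a function from $\cH^\iy$ with square integrable boundary values belongs to $\cH^2$. Put $\|s\|_{\cD,x}^2 = \int_0^x \langle \cD^{-1}s, s\rangle\, dy$.

\begin{lem} \label{lem:lin}
Let $h_0 \in \cH^2$ and $g \in L_1((0,X);\cH^2)$. There is a unique $s \in L_2(0,X)$ such that the solution of
$$
h' = \ka\cD h + s + g, \qquad h(0) = h_0,
$$
belongs to $\cH^2$ for all $x \in [0,X]$. This solution is continuous in $\cH^2$, and
\begin{gather} \label{energy}
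\|h(x)\|^2 + \|s\|_{\cD,x}^2 = \|h_0\|^2 + 2\re\int_0^x (g,h)_{\cH^2}\, dy \le \Bigl(\|h_0\| + \int_0^x \|g\|\, dy\Bigr)^2, \\ \label{sup}
\|h(x)\|_\iy \le \|h_0\|_\iy + \int_0^x (|s| + \|g\|_\iy)\, dy.
\end{gather}
\end{lem}

\begin{proof}
Define operators $E_x(\ka)$ on $\mathbb C^{m \times m}$ by $E_x' = -\ka E_x\cD(x)$, $E_0 = I$. For $y \le x$, the function $E_y^{-1}E_x$ is inner: it is contractive for $\re\ka > 0$ and unitary for $\re\ka = 0$. The equation takes the form
\begin{equation} \label{duh}
E_xh(x) = \phi(x) + \mathcal V_xs, \qquad \phi(x) := h_0 + \int_0^x E_yg\, dy, \quad \mathcal V_xs := \int_0^x E_ys\, dy.
\end{equation}

We claim that $\mathcal V_x$ is unitary from $L_2(0,x)$, with the norm $\|\cdot\|_{\cD,x}$, onto $\mathcal K_x := \cH^2 \ominus E_x\cH^2$. The argument is standard in the theory of canonical systems (see \cite{AD}). For $e(y) = \cD(y)E_y(\zeta)^*A$, the scalar product of $s$ and $e$ equals $\langle (\mathcal V_xs)(\zeta), A\rangle$, and
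$$
(\mathcal V_xe)(\ka) = \frac{I - E_x(\ka)E_x(\zeta)^*}{\ka + \bar\zeta}\, A.
$$
This is the reproducing kernel of $\mathcal K_x$, so $\mathcal V_x$ is a partial isometry onto $\mathcal K_x$. Starting at a point $y < x$ instead of $0$, we see that $\mathcal V_xs - \mathcal V_ys \in E_y\cH^2$. Hence $\mathcal V_ys$ is the projection of $\mathcal V_xs$ onto $\mathcal K_y$. If $\mathcal V_xs = 0$, then $\mathcal V_ys = 0$ for all $y < x$, and so $s = 0$. The claim is proved.

By \eqref{duh}, $h(x) \in \cH^2$ if and only if $-\mathcal V_xs$ is the projection of $\phi(x)$ onto $\mathcal K_x$. For $x = X$, this defines $s$ uniquely. The same relation then holds for $x < X$, since $\phi(X) - \phi(x) \in E_x\cH^2$. By orthogonality, the left-hand side of \eqref{energy} equals $\|\phi(x)\|^2$. Its derivative is $2\re(E_xg,\phi) = 2\re(g,h)$, because $E_xg \perp \mathcal V_xs$. This proves \eqref{energy}. The continuity and \eqref{sup} follow from \eqref{duh} on the imaginary axis.
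\end{proof}

\section{Matrix Sturm-Liouville operator on the half-line} \label{sec:half}

In this section, $\tau$ is always Hermitian. The inverse problem will be solved by choosing $\tau$ so that a given Schur function is the initial value of a Schur solution.

\begin{lem} \label{lem:comp}
Let $\tau \in L_2(0,X)$, and let $R_1$ be a Schur solution on $[0,X]$.

(a) Every Schur solution $R$ on $[0,X]$ satisfies $|R(0,\ka) - R_1(0,\ka)| \le 2\sqrt m\, e^{-t_-(X)\re\ka}$.

(b) If $S$ is a Schur function and $S - R_1(0) \in e^{-\ka t_+(X)}\cH^\iy$, then the solution with $R(0) = S$ is a Schur solution on $[0,X]$.

(c) If $R_1(x) \in \cH^2$ for one $x$, then $R_1(x)$ is bounded in $\cH^2$ for $x \in [0,X]$.
\end{lem}

\begin{proof}
The difference $\de = R - R_1$ satisfies $\de' = \ka\cD\de + [k,\de] - R_1s\de - \de sR_1 - \de s\de$. With $\beta = C(|s| + |k|) \in L_1(0,X)$, we get
$$
\bigl(2d_-\re\ka - \beta(1 + |\de|)\bigr)|\de| \le |\de|' \le \bigl(2d_+\re\ka + \beta(1 + |\de|)\bigr)|\de|.
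$$
In (a), the left inequality shows that $e^{\ka t_-(X)}\de(0)$ is bounded. Its boundary values do not exceed $2\sqrt m$, so the maximum principle applies.

For (b), put $\de_1 = e^{\ka(t_+(X) - t_+(x))}\de$. Then $|\de| \le |\de_1|$, $|\de_1|' \le \beta(1 + |\de_1|)|\de_1|$, and $\|\de_1(0)\|_\iy \le 2\sqrt m$. Take an initial interval on which $\int\beta$ is less than a small constant depending only on $m$. On this interval, $\de_1$ exists and is bounded for all $\re\ka > 0$. By \eqref{maxpr}, $R(x)$ is a Schur function there, and the maximum principle restores the bound $\|\de_1(x)\|_\iy \le 2\sqrt m$. Finitely many such steps cover $[0,X]$.

For (c), use \eqref{duh} on the imaginary axis. There $E_x$ is unitary, $|g| \le \beta|R_1|$, and $\|\mathcal V_xs\|$ is bounded. Gronwall's inequality for the $L_2$-norms over $|\ka| \le n$ gives a bound independent of $n$.
\end{proof}

We shall use the following pointwise estimates, valid on compact $x$-intervals for $|h|, |\tilde h| \le \sqrt m + 1$:
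\begin{equation} \label{lip}
|g(s,h)| \le C(|s| + |k_0|)|h|, \qquad
|g(s,h) - g(\tilde s,\tilde h)| \le C(|s| + |k_0|)|h - \tilde h| + C|s - \tilde s|\,|\tilde h|.
\end{equation}

\begin{lem} \label{lem:uniq}
If Schur solutions on $[0,X]$ corresponding to $\tau, \tilde\tau \in L_2(0,X)$ have the same initial value, then $\tau = \tilde\tau$.
\end{lem}

\begin{proof}
Since the origin can be moved, it suffices to prove the equality near $0$. Let $R_*$ and $\tilde R_*$ be the Schur solutions for $\tau$ and $\tilde\tau$ that vanish at $X$. By Lemma~\ref{lem:comp}(a), $R_*(0) - \tilde R_*(0) \in e^{-\ka t_-(X)}\cH^\iy$. Let $R$ be the solution for $\tau$ with $R(0) = \tilde R_*(0)$. By parts (b) and (c), $R$ and $\tilde R_*$ are Schur solutions bounded in $\cH^2$ on $[0,X_1]$ if $t_+(X_1) \le t_-(X)$. Apply \eqref{energy} to their difference and use \eqref{lip}. The quantity $\|s - \tilde s\|_{\cD,X_1} + \sup_{x \le X_1}\|R - \tilde R_*\|$ is then at most $C\sqrt{X_1}$ times itself. So it vanishes for small $X_1$.
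\end{proof}

\begin{lem} \label{lem:glob}
Let $S \in \cH^2$ be symmetric, with $\sup|S|_{op} < 1$. Then there exists $\tau \in L_{2,loc}[0,\iy)$ such that $S$ is the initial value of a Schur solution on $[0,\iy)$.
\end{lem}

\begin{proof}
We first solve the problem locally, assuming only that $S \in \cH^2$ is a symmetric Schur function. Consider the pairs $(s,h)$ with Hermitian $s \in L_2(0,X)$ and symmetric $h \in C([0,X];\cH^2)$ such that
$$
\sup_x\|h\|_\iy \le \sqrt m + 1, \qquad \|s\|_{\cD,X} + \sup_x\|h\| \le 2\|S\| + 1.
$$
They form a complete metric space in the norm appearing in the second inequality. Map $(s,h)$ to the pair given by Lemma~\ref{lem:lin} for $h_0 = S$ and $g = g(s,h)$. The symmetry is preserved, by the uniqueness in that lemma. By \eqref{lip} and the Cauchy-Schwarz inequality, the integrals on the right of the inequalities \eqref{energy} and \eqref{sup} are $O(\sqrt X)$, and so is the Lipschitz constant of the map. Hence there is a fixed point for small $X$. By \eqref{maxpr}, it is a Schur solution. When the starting point ranges over a compact interval, the admissible length depends only on an upper bound for $\|S\|$. It remains to bound $\|R(x)\|$.

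Let $\ka \in i\mathbb R$. By \eqref{flux}, $f_+^\dagger(I - R^\dagger R)f_+$ does not depend on $x$. Also $(\log\det f_+)' = \tr(k - \ka D + sR)$, and $\tr(k - \ka D)$ is purely imaginary. Therefore
$$
-\bigl(\log\det(I - R^\dagger R)\bigr)' = 2\re\langle s,R\rangle, \qquad (|R|^2)' = 2\re\langle s,R\rangle + 2\re\langle g,R\rangle.
$$
Subtract these identities and integrate over $x$ and $\ka$. Adding the result to the equality in \eqref{energy}, we obtain
\begin{equation} \label{planch}
\mathcal E(R(x)) + \|s\|^2_{\cD,x} = \mathcal E(S), \qquad
\mathcal E(S) := -\frac{1}{2\pi}\int_{\mathbb R}\log\det\bigl(I - S(i\xi)^\dagger S(i\xi)\bigr)d\xi.
\end{equation}
Note that $k$ has disappeared. The hypotheses imply $\mathcal E(S) < \iy$. Since $\|R(x)\|^2 \le \mathcal E(R(x)) \le \mathcal E(S)$, the solution continues to the whole half-line.
\end{proof}

For a spectral measure without absolutely continuous part, $\mathcal E(S)$ is infinite. We get around this by localization. Call a Schur function $S$ \textit{regular on $[0,t_0]$} if $S - \hat r \in e^{-\ka t_0}\cH^\iy$ for some $r \in L_2(0,t_0)$. By the Phragm\'en-Lindel\"of principle, it is enough to have $S - \hat r = O(e^{-\ka t_0})$ for real $\ka \to +\iy$. If $S$ is symmetric, then $r$ is Hermitian.

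\begin{lem} \label{lem:ext}
Let $S$ be a symmetric Schur function, regular on $[0,t_0]$, and let $0 < t_1 < t_0$. Then there is a symmetric $S_1 \in \cH^2$ such that $\sup|S_1|_{op} < 1$ and $S_1 - S \in e^{-\ka t_1}\cH^\iy$.
\end{lem}

\begin{proof}
For $t \le t_0$, let $\mathcal R_t$ be the convolution with $r$ in $L_2((0,t);\mathbb C^m)$. It is compact. It is also a compression of the multiplication by $S$, so $\|\mathcal R_t\| \le 1$. Suppose that $\|\mathcal R_{t_1}v\| = \|v\|$ for some $v \ne 0$. Extend $v$ by zero. Then $\mathcal R_{t_0}$ preserves the norm of every shift $v(\cdot - a)$, $0 \le a \le t_0 - t_1$. These linearly independent functions lie in the kernel of $I - \mathcal R_{t_0}^*\mathcal R_{t_0}$, which contradicts compactness. Hence $\gamma := \|\mathcal R_{t_1}\| < 1$.

The matrix Nehari theorem \cite[Section~2.2]{Pel} states that the distance from a bounded matrix function to $\cH^\iy$, measured by $\sup|\cdot|_{op}$, is attained and equals the norm of its Hankel operator. For the function $e^{\ka t_1}S$ this norm is $\gamma$. So there is $S_2 \in S + e^{-\ka t_1}\cH^\iy$ with $\sup|S_2|_{op} = \gamma$. Averaging $S_2(\ka)$ with $S_2(\bar\ka)^\dagger$, we may assume that $S_2$ is symmetric. Let $r_n$ be the convolution of $r$ with $ne^{-nt}$, and put
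$$
S_1(\ka) = \frac{n}{n + \ka}S_2(\ka) + \int_0^{t_1}(r - r_n)(t)e^{-\ka t}dt.
$$
Then $S_1 \in \cH^2$ and $S_1 - S \in e^{-\ka t_1}\cH^\iy$. Finally, $|S_1|_{op} \le \gamma + \|r - r_n\|_{L_1(0,t_1)} < 1$ for large $n$.
\end{proof}

\begin{prop} \label{prop:strip}
Let $S$ be a symmetric Schur function, regular on $[0,t_0]$, and let $t_+(X) < t_0$. Then there is a unique Hermitian $\tau \in L_2(0,X)$ such that $S$ is the initial value of a Schur solution on $[0,X]$.
\end{prop}

\begin{proof}
Take $S_1$ from Lemma~\ref{lem:ext} with $t_1 = t_+(X)$, and construct $\tau$ from $S_1$ by Lemma~\ref{lem:glob}. By Lemma~\ref{lem:comp}(b), the same $\tau$ serves for $S$. Uniqueness is Lemma~\ref{lem:uniq}.
\end{proof}

From now on in this section, assume that the travel time is infinite: $t_-(x) \to \iy$ as $x \to \iy$. Let $\sigma$ be non-negative. Define $N_X(\la)$ by the relation $Y(0) = -N_X(\la)Y^{[1]}(0)$ for the solutions with $Y(X) = 0$. The eigenfunction expansion of Green's function gives $N_X(\la) = \int_{[0,\iy)}(z - \la)^{-1}d\mu_X(z)$, where $\mu_X \ge 0$ is the spectral function of the problem on $[0,X]$. Via \eqref{cayley}, $N_X$ corresponds to the Schur solution $R_X$ with $R_X(X) = -I$.

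By Lemma~\ref{lem:comp}(a), $R_X$ converges as $X \to \iy$ to a Schur solution on $[0,\iy)$, and there is only one such solution. Denote its initial value by $S$. Comparing with the solution that vanishes at $X$, and using Lemma~\ref{lem:comp}(a),(c), we see that $S$ is regular on $[0,t_-(X)]$ for every $X$. In particular, $S(\ka) \to 0$ as $\ka \to +\iy$, so $I - S$ is invertible by the maximum principle. Hence $N_X$ converges to a function $N$ related to $S$ by \eqref{cayley}, and $N(-\ka^2) \to 0$ as $\ka \to +\iy$. By Helly's theorem,
\begin{equation} \label{weyl}
N(\la) = \int_{[0,\iy)}\frac{d\mu(z)}{z - \la}, \qquad \mu \ge 0, \quad \int_{[0,\iy)}\frac{\tr d\mu(z)}{1 + z} < \iy.
\end{equation}
As usual, $N$ is called the \textit{Weyl matrix} and $\mu = \lim\mu_X$ the \textit{spectral function}.

\begin{ip}
Given $P$, $W$, and the measure $\mu$, find $\sigma$.
\end{ip}

\begin{thm} \label{thm:GL}
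Let $P, W \in W^1_{2,loc}[0,\iy)$ be positive definite, and let $\int_0^\iy d_-\, dx = \iy$. A non-negative matrix measure $\mu$ on $[0,\iy)$ with $\int(1 + z)^{-1}\tr d\mu(z) < \iy$ is the spectral function of equation \eqref{eqY} with a non-negative $\sigma \in L_{2,loc}[0,\iy)$ if and only if it satisfies \eqref{GL}. The function $\sigma$ is uniquely determined by $\mu$.
\end{thm}

\begin{proof}
Given $\mu$, define $N$, $F$, and $S$ by \eqref{weyl} and \eqref{cayley}. Since $\re\bigl(\ka/(\ka^2 + z)\bigr) > 0$ for $z \ge 0$ and $\re\ka > 0$, the function $S$ is a symmetric Schur function. Let us show that \eqref{GL} holds if and only if $S$ is regular on every interval.

The function $\Omega_1 = B(0)\Omega B(0)$ is continuous and grows at most quadratically, and $F = \ka^2\hat\Omega_1$. The Volterra equation $2r + r * a = a$ defines a bijection $a \leftrightarrow r$ of $L_{2,loc}[0,\iy)$. Since $S(F + I) = F - I$, it follows that $S$ is regular on every interval if and only if, for some $a \in L_{2,loc}[0,\iy)$ and all $t_0$,
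$$
F(\ka) = I + \int_0^{t_0}a(t)e^{-\ka t}dt + O(e^{-\ka t_0}), \quad \ka \to +\iy.
$$
A function whose Laplace transform is $O(e^{-\ka t_0})$ vanishes on $(0,t_0)$. As $t_0$ is arbitrary, the last condition is therefore equivalent to $\Omega_1(t) = tI + \int_0^t(t - t')a(t')dt'$. This is \eqref{GL}.

We have seen that $S$ is regular on every interval if $\mu$ is a spectral function, so \eqref{GL} is necessary. Conversely, let \eqref{GL} hold. Proposition~\ref{prop:strip}, applied for every $X$, gives a unique $\tau \in L_{2,loc}[0,\iy)$ for which $S$ is the initial value of a Schur solution on $[0,\iy)$. By the uniqueness of such a solution, this property says precisely that $N$ is the Weyl matrix for $\tau$. Lemma~\ref{lem:miura} completes the proof.
\end{proof}

Theorem~\ref{thm:GL} provides a substitute for the missing Liouville transform.

\begin{cor}
Let two pairs $(P,W)$ and $(\tilde P,\tilde W)$ satisfy the hypotheses of Theorem~\ref{thm:GL}, and let $G(0) = \tilde G(0)$. Then for each semibounded $\sigma$ there is exactly one semibounded $\tilde\sigma$ with the same spectral function. In particular, one can take the one-velocity system $\tilde P = \tilde W \equiv G(0)$.
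\end{cor}

\section{Matrix Sturm-Liouville operator on a finite interval} \label{sec:fin}

Now let $P$ and $W$ be constant, diagonal, and positive, so that $D = \diag\{d_j\}_{j=1}^m$. Then $k_0 = 0$ and
$$
k_{ij} = \theta_{ij}s_{ij}, \qquad \theta_{ij} = \frac{d_i - d_j}{d_i + d_j} \in (-1,1).
$$
Fix a diagonal orthogonal projector $T$, and put $T^\perp = I - T$, $J = T - T^\perp = \diag\{\epsilon_j\}_{j=1}^m$. For $\sigma \in L_2(0,1)$ and a matrix $H = THT$, not necessarily Hermitian, let $L(\sigma,H)$ be the problem for \eqref{eqY} on $(0,1)$ with the boundary conditions
\begin{equation} \label{bc}
Y^{[1]}(0) = 0, \qquad T(Y^{[1]}(1) + HY(1)) - T^\perp Y(1) = 0.
\end{equation}
Its Weyl matrix is defined by $Y(0) = -N(\la)Y^{[1]}(0)$ for the solutions satisfying the second condition.

\begin{ip}
Given $N(\la)$, find $\sigma$ and $H$.
\end{ip}

If $\tau$ in \eqref{miura} exists on $[0,1]$, then the second condition in \eqref{bc} reads
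\begin{equation} \label{R1}
R(1,\ka) = J - 2\Gamma(\ka I + \Gamma)^{-1}, \qquad \Gamma = B^{-1}T(H - \omega(1))TB^{-1}.
\end{equation}
For $\sigma = 0$ and $H = 0$, we have $R = R^\circ(x,\ka) := Je^{-2\ka D(1-x)}$. Objects related to this model problem are marked by $\circ$. The square roots $\rho_1^\circ \le \rho_2^\circ \le \dots$ of its eigenvalues are the numbers $\pi n/d_j$ for $\epsilon_j = 1$ and $\pi(n + \frac12)/d_j$ for $\epsilon_j = -1$, where $n \ge 0$.

For $\eta > 0$, let $\cH^2_\eta$ be the Hardy space in $\re\ka > \eta$, and let $\|\cdot\|_\eta$ be the normalized $L_2$-norm on the line $\re\ka = \eta$. The linearization of \eqref{ric} at $R^\circ$ contains the operator $\mathcal A_xu = u + [\Theta u, R^\circ] - R^\circ uR^\circ$. Entrywise,
$$
(\mathcal A_xu)_{ij} = \bigl(1 + \theta_{ij}(R^\circ_{jj} - R^\circ_{ii}) - R^\circ_{ii}R^\circ_{jj}\bigr)u_{ij}.
$$

\begin{lem} \label{lem:lin2}
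Let $0 \le x_0 < x_1 \le 1$ and $u \in L_2(x_0,x_1)$. With constants depending only on $D$ and $\eta$:

(a) $\bigl\|\int_{x_0}^{x_1}e^{-\ka\cD(y - x_0)}\mathcal A_yu(y)\, dy\bigr\|_\eta \le C\|u\|_{L_2}$.

(b) If $h(x) \in \cH^2_\eta$ satisfies $h' = \ka\cD h + \mathcal A_xu + g$ on $[x_0,x_1]$, where $g \in L_1((x_0,x_1);\cH_\eta^2)$, then
$$
\|u\|_{L_2} + \sup_x\|h(x)\|_\eta \le C\Bigl(\|h(x_0)\|_\eta + \int_{x_0}^{x_1}\|g\|_\eta\, dy\Bigr).
$$
\end{lem}

\begin{proof}
Fix $i,j$, and put $b = d_i + d_j$, $a = d_j - d_i$. The $(i,j)$ entry of the integral in (a) is the Laplace transform of a sum of four rescaled copies of $u_{ij}$. In these copies, $u_{ij}(y)$ is placed at the times
$$
t = b(y - x_0), \qquad t = b(1 - x_0) \pm a(1 - y), \qquad t = b(1 - x_0) + b(1 - y).
$$
The last three times are not less than the first one. Put $\nu = b^{-1/2}\|e^{-\eta b(y - x_0)}u_{ij}\|_{L_2}$. In $L_2$ with the weight $e^{-2\eta t}$, the first copy has norm $\nu$, and the last one has norm at most $\nu$. The two middle copies are absent if $a = 0$. Otherwise each of them has norm at most $|\theta_{ij}|\,|a|^{-1/2}b^{1/2}\nu = |\theta_{ij}|^{1/2}\nu$. This proves (a).

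For (b), write
$$
e^{-\ka b(x_1 - x_0)}h_{ij}(x_1) = h_{ij}(x_0) + \int_{x_0}^{x_1}e^{-\ka b(y - x_0)}(\mathcal A_yu + g)_{ij}\, dy,
$$
invert the Laplace transform, and restrict to $t < b(x_1 - x_0)$. There the left-hand side vanishes, the first copy is present in full, and at most one middle copy contributes. The last copy does not contribute. Hence
$$
(1 - |\theta_{ij}|^{1/2})\nu \le \|h(x_0)\|_\eta + \int_{x_0}^{x_1}\|g\|_\eta\, dy.
$$
This bounds $u$. The bound for $h$ follows from (a) and the same formula with $x$ in place of $x_1$.
\end{proof}

Call a solution of \eqref{ric} with $s \in L_2(x_0,x_1)$ \textit{admissible} if it is analytic in $\ka$ and $|R| \le \sqrt m + 1$ for $\re\ka \ge \eta$. Schur solutions are admissible for every $\eta > 0$.

\begin{lem} \label{lem:diff}
Let $R$ and $\tilde R$ be admissible solutions on $[x_0,x_1]$ corresponding to $s$ and $\tilde s$.

(a) If $R - R^\circ \in \cH^2_\eta$ at one point $x_*$, then this holds at all points. The function $R - R^\circ$ is continuous in $\cH^2_\eta$ and is bounded in terms of $\|s\|_{L_2}$ and its norm at $x_*$.

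(b) Let $R - R^\circ$ and $\tilde R - R^\circ$ belong to $\cH_\eta^2$. Then $\mathcal N := \|s - \tilde s\|_{L_2(x_0,x_1)} + \sup_x\|R - \tilde R\|_\eta$ satisfies
\begin{equation} \label{boot}
\mathcal N \le C\|R(x_0) - \tilde R(x_0)\|_\eta + C\sqrt{x_1 - x_0}\,\bigl(1 + \|s\|_{L_2(x_0,x_1)}\bigr)\mathcal N,
\end{equation}
where $C$ depends only on $D$, $\eta$, and $\sup_x\|\tilde R - R^\circ\|_\eta$.
\end{lem}

\begin{proof}
The function $h = R - R^\circ$ satisfies $h' = \ka\cD h + \mathcal A_xs + [k,h] - hsR - R^\circ sh$. On the line $\re\ka = \eta$, the operators $e^{\pm\ka\cD x}$ are bounded. So (a) follows from Lemma~\ref{lem:lin2}(a) and Gronwall's inequality, as in Lemma~\ref{lem:comp}(c).

Put $\de = R - \tilde R$, $u = s - \tilde s$, and $\tilde h = \tilde R - R^\circ$. Then $\de' = \ka\cD\de + \mathcal A_xu + g$, where
$$
g = [k,\de] - \de sR - \tilde Rs\de + [\Theta u,\tilde h] - \tilde hu\tilde R - R^\circ u\tilde h.
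$$
Thus $\|g\|_\eta \le C(|s|\,\|\de\|_\eta + |u|\,\|\tilde h\|_\eta)$, and Lemma~\ref{lem:lin2}(b) gives \eqref{boot}.
\end{proof}

We also need two elementary identities, which follow from \eqref{cayley} and \eqref{R1}:
\begin{gather} \label{SF}
S - \tilde S = \tfrac12(I - S)(F - \tilde F)(I - \tilde S), \\ \label{GG}
R(1,\ka) - \tilde R(1,\ka) = 2\ka\bigl((\ka I + \Gamma)^{-1} - (\ka I + \tilde\Gamma)^{-1}\bigr).
\end{gather}

\begin{thm} \label{thm:stab}
For every $K > 0$, there are $c, \eta, C > 0$ with the following property. If $\|\sigma\|_{L_2} + |H| \le K$ and $\|\tilde\sigma\|_{L_2} + |\tilde H| \le K$, with complex entries allowed, then
$$
\|\sigma - \tilde\sigma\|_{L_2(0,1)} + |H - \tilde H| \le C\bigl\|\ka\,(N - \tilde N)(-c - \ka^2)\bigr\|_\eta.
$$
In particular, the Weyl matrix determines $\sigma$ and $H$.
\end{thm}

\begin{proof}
All constants below depend only on $K$, $P$, and $W$. Replace $(\sigma,H)$ by $(\sigma + cxW, H + cTW)$, which turns $N(\la)$ into $N(\la - c)$. Choose $c$ so large that $\re\mathfrak q[Y] \ge C^{-1}\|Y\|^2_{W_2^1}$ whenever $Y(1) = 0$. Let $Y = \Psi v$ and $x \in (0,1]$. Testing the equation on $[0,x]$ with $Y - Y(x)$ gives $\|Y - Y(x)\|_{W_2^1(0,x)} \le C|Y(x)|$. Hence $|v| \le C|\Psi(x)v|$. So $\tau$ exists on $[0,1]$, and $\|s\|_{L_2} + |\Gamma| \le C$.

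Write \eqref{ric} as
$$
R(x) = e^{-\ka\cD(1-x)}R(1) - \int_x^1e^{-\ka\cD(y-x)}(s + g(s,R))\, dy.
$$
The kernel has $L_2$-norm $O((\re\ka)^{-1/2})$. Therefore $R$ is admissible for large $\eta$, and
\begin{equation} \label{Rsmall}
R(0,\ka) \to 0, \quad \re\ka \to +\iy.
\end{equation}
By \eqref{R1} and Lemma~\ref{lem:diff}(a), $R - R^\circ$ is bounded in $\cH^2_\eta$. The same holds for $\tilde R$.

Divide $[0,1]$ into a bounded number of intervals so short that the last term in \eqref{boot} is at most $\mathcal N/2$. Applying \eqref{boot} on them successively and using \eqref{SF}, we get
$$
\|s - \tilde s\|_{L_2} + \|R(1) - \tilde R(1)\|_\eta \le C\|F - \tilde F\|_\eta.
$$
Evaluating \eqref{GG} at $\ka = \eta + 1$ gives the same bound for $|\Gamma - \tilde\Gamma|$. It remains to use \eqref{miura} and the formula for $\Gamma$.
\end{proof}

Now let $\sigma$ and $H$ be Hermitian. After a shift, we may assume that the problem is \textit{positive}, that is, its eigenvalues satisfy $0 < \la_1 \le \la_2 \le \dots$. Then $\Psi$ is invertible on $[0,1]$, as in Lemma~\ref{lem:miura}. Formula \eqref{form} with $Y = \Psi v$ shows that $\Gamma > 0$ on $\Ran T$. So \eqref{R1} generates a Schur solution. Let $\{Y_n\}$ be a basis of eigenfunctions, orthonormal with the weight $W$, and put $v_n = Y_n(0)$. We call $\{\la_n,v_n\}_{n \ge 1}$ the \textit{spectral data}. We have
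\begin{equation} \label{Nsum}
N(\la) = \sum_{n \ge 1}\frac{v_nv_n^\dagger}{\la_n - \la}.
\end{equation}
The rank of each residue equals the multiplicity of the eigenvalue, since an eigenfunction is determined by its value at $0$.

Call a Schur function $S$ \textit{discrete} if it is symmetric, extends analytically to the imaginary axis with unitary values, and $S(0) = -I$. By the Herglotz representation, this means that $F = (I + S)(I - S)^{-1}$ has the form
\begin{equation} \label{discr}
F(\ka) = \ka A + \sum_l\frac{\ka A_l}{\ka^2 + \xi_l^2}, \qquad A, A_l \ge 0,
\end{equation}
with distinct $\xi_l > 0$ having no finite limit point. If a Schur solution is discrete at one point $x$, then it is discrete at all points. This follows from \eqref{flux} and from the fact that $-I$ solves \eqref{ric} for $\ka = 0$. For $R(x,\cdot)$, put $n_x(\rho) = \sum_{\xi_l < \rho}\rank A_l$. Also put $n^\circ(\rho) = \#\{n \colon \rho_n^\circ < \rho\}$. The next lemma is proved in the Appendix.

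\begin{lem} \label{lem:count}
Let $\tau \in L_2(0,1)$, and let $R$ be a discrete Schur solution on $[0,1]$ with $R(1) - J \in \cH_1^2$. Then $n_0 - n_1 - n^\circ$ is bounded. If $n_1$ is bounded, then $\Ran A = \Ran T$ in the representation \eqref{discr} at $x = 1$. In this case, for each $\eps > 0$,
\begin{equation} \label{count}
n_0(\rho) = n^\circ(\rho) + n_1(\iy)
\end{equation}
for all sufficiently large $\rho$ at distance at least $\eps$ from $\{\rho_n^\circ\}$.
\end{lem}

\begin{thm} \label{thm:nsc}
Let $0 < \la_1 \le \la_2 \le \dots \to \iy$ and $v_n \in \mathbb C^m$, with $\sum|v_n|^2/\la_n < \iy$. Define $N$, $F$, and $S$ by \eqref{Nsum} and \eqref{cayley}. Consider the conditions
$$
\mathrm{(A)}\quad \sqrt{\la_n} - \rho_n^\circ \to 0; \qquad\qquad \mathrm{(B)}\quad \bigl\|\ka\,(N - N^\circ)(-\ka^2)\bigr\|_1 < \iy.
$$
Under condition {\rm(B)}, there is a unique Hermitian $\tau \in L_{2,loc}[0,1)$ such that $S$ is the initial value of a Schur solution on $[0,1)$. The collection $\{\la_n,v_n\}$ is the spectral data of a positive problem $L(\sigma,H)$ if and only if {\rm(A)} and {\rm(B)} hold and
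$$
\mathrm{(C)}\quad \tau \in L_2(0,1).
$$
In this case, $\sigma$ is given by \eqref{miura}.
\end{thm}

\begin{proof}
By (B) and \eqref{SF}, $S - R^\circ(0) \in \cH^2_1$. Suppose that a Schur solution has been constructed on $[0,x_0]$, where $0 \le x_0 < 1$. By Lemma~\ref{lem:diff}(a), $R(x_0) - R^\circ(x_0) \in \cH_1^2$. Hence $R(x_0)$ is regular on $[0,2d_-(1 - x_0)]$. Proposition~\ref{prop:strip} extends $\tau$ and $R$ uniquely by the length $(1 - x_0)d_-/(2d_+)$. These steps exhaust $[0,1)$.

\textit{Necessity.} Condition (C) is clear. By \eqref{R1} and Lemma~\ref{lem:diff}(a), $S - R^\circ(0) \in \cH^2_{1/2}$, so this function tends to zero along the line $\re\ka = 1$. On this line $\sup|R^\circ(0)|_{op} < 1$. Hence $(I - S)^{-1}$ is bounded there, and \eqref{SF} yields (B). The function \eqref{R1} is discrete, with $F = \ka\Gamma^{-1}$ on $\Ran T$ and $F = 0$ on $\Ran T^\perp$. Thus $n_1 = 0$. Since $\{\rho_n^\circ\}$ is a union of $m$ arithmetic progressions and $\eps$ is arbitrary, \eqref{count} implies (A).

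\textit{Sufficiency.} By (C), $R$ extends to a Schur solution on $[0,1]$. It is discrete, and $R(1) - J \in \cH_1^2$ by Lemma~\ref{lem:diff}(a). By (A),
\begin{equation} \label{ineq}
n_0(\rho) \le \#\{n \colon \la_n < \rho^2\} = n^\circ(\rho)
\end{equation}
for large $\rho$ at a fixed small distance from $\{\rho_n^\circ\}$. Lemma~\ref{lem:count} shows first that $n_1$ is bounded, and then that $n_1 = 0$ and equality holds in \eqref{ineq}. So at $x = 1$ we have $F = \ka A$ with $\Ran A = \Ran T$. This is \eqref{R1} with $\Gamma = A^{-1}$ on $\Ran T$. Define $\sigma$ by \eqref{miura}, and put $H = B\Gamma B + T\omega(1)T$. The problem $L(\sigma,H)$ has the Weyl matrix $N$. Equality in \eqref{ineq} means that the vectors $v_n$ belonging to one eigenvalue are linearly independent. They therefore differ from the vectors $Y_n(0)$ by a unitary change of basis in the eigenspace.
\end{proof}

Condition (C) holds automatically near any spectral data.

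\begin{thm} \label{thm:loc}
Let $\{\tilde\rho_n^{\,2},\tilde v_n\}$, $\tilde\rho_n > 0$, be the spectral data of a positive problem $L(\tilde\sigma,\tilde H)$. There are $\eps, C > 0$ such that every collection $\{\rho_n^2,v_n\}$ with $\rho_n > 0$, $v_n \in \mathbb C^m$, and
$$
\Xi := \Bigl(\sum_n\bigl(|\rho_n - \tilde\rho_n|^2 + |v_n - \tilde v_n|^2\bigr)\Bigr)^{1/2} \le \eps
$$
is, after ordering, the spectral data of a unique positive problem $L(\sigma,H)$. Moreover, $\|\sigma - \tilde\sigma\|_{L_2} + |H - \tilde H| \le C\Xi$. No assumption on multiplicities is needed.
\end{thm}

\begin{proof}
Condition (A) is clear. The function $\tilde F$ is bounded on $\re\ka = 1$, and its Hermitian part at $1 + i\tilde\rho_n$ is at least $\frac12B\tilde v_n\tilde v_n^\dagger B$. So the vectors $\tilde v_n$ are bounded. Write
$$
2B^{-1}(F - \tilde F)B^{-1} = \sum_{n,\pm}\frac{v_nv_n^\dagger - \tilde v_n\tilde v_n^\dagger}{\ka \pm i\tilde\rho_n} + \sum_{n,\pm}v_nv_n^\dagger\Bigl(\frac{1}{\ka \pm i\rho_n} - \frac{1}{\ka \pm i\tilde\rho_n}\Bigr).
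$$
The number of the $\tilde\rho_n$ in a unit interval is bounded. Hence the functions $e^{-t \mp i\tilde\rho_nt}$ form a Bessel system in $L_2(0,\iy)$, which estimates the first sum. The terms of the second sum are $O(|\rho_n - \tilde\rho_n|\,|\ka \pm i\tilde\rho_n|^{-2})$, and the Cauchy-Schwarz inequality applies. Thus $\|F - \tilde F\|_1 \le C\Xi$. In particular, (B) holds, so $\tau$ exists on $[0,1)$, and $\|S - \tilde S\|_1 \le C\Xi$.

Use \eqref{boot} with $\eta = 1$ and $\|s\| \le \|\tilde s\| + \mathcal N$. Divide $[0,1]$ into finitely many intervals, depending only on $(\tilde\sigma,\tilde H)$, so short that on each of them $\mathcal N \le 1$ implies $\mathcal N \le 2C\|R(x_0) - \tilde R(x_0)\|_1$. The quantity $\mathcal N$ is continuous in $x_1 < 1$, and it equals $\|R(x_0) - \tilde R(x_0)\|_1$ at $x_1 = x_0$. So, for small $\eps$, it stays below $1$ on each interval in turn. We obtain
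$$
\|s - \tilde s\|_{L_2(0,x)} + \|R(x) - \tilde R(x)\|_1 \le C\Xi, \quad x < 1.
$$
Hence (C) holds, and Theorem~\ref{thm:nsc} applies. The estimate follows from \eqref{miura} and from \eqref{GG} at $\ka = 2$.
\end{proof}

\section{Operators with involution} \label{sec:inv}

For $p,q \in L_1(-1,1)$, the five problems of \cite{Bond} consist of equation \eqref{equ} and the boundary conditions
\begin{gather*}
u(-1) = u(1) = 0, \qquad u'(-1) = u(1) = 0, \qquad u(-1) = u'(-1) = 0, \\
u(1) = u'(1) = 0, \qquad u(-1) = u'(1) = 0.
\end{gather*}
Their characteristic functions $\Delta$, $\Delta_{11}$, $\Delta_{12}$, $\Delta_{21}$, $\Delta_{22}$ are entire of order at most $\frac12$, and eigenvalues are counted as their zeros. Define $M(\la)$ by $Y'(0) = M(\la)Y(0)$ for the solutions of \eqref{eqinv}. By Cramer's rule, for every $\al \ne \pm1$,
\begin{equation} \label{cramer}
U^\dagger M(\la)U = \Delta(\la)^{-1}[\Delta_{jk}(\la)]_{j,k=1,2}
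\end{equation}
(see \cite[Section~4]{Bond}).

Let $\al$ be real, $|\al| > 1$. By Subsection~\ref{sec:red}, the results of Section~\ref{sec:fin} apply with $T = \diag\{1,0\}$ and $d_{1,2} = |\al \pm 1|^{-1/2}$. Integrable $p$ and $q$ correspond to $\sigma = \int_0^xQ$ and $H = T\sigma(1)T$. General $\sigma$ and $H$ define equation \eqref{equ} with coefficients of class $W_2^{-1}$, where $H$ accounts for a point interaction at $0$. In the self-adjoint case, the spectral data are the eigenvalues of the Neumann-type problem and the vectors $U[u_n(-1),u_n(1)]^T$ formed from its normalized eigenfunctions.

\begin{thm} \label{thm:inv}
Let $\al \in \mathbb R$, $|\al| > 1$. Then the five spectra uniquely determine complex-valued $p,q \in L_1(-1,1)$. The recovery of the coefficients from the Weyl matrix is uniformly Lipschitz stable in the sense of Theorem~\ref{thm:stab}. In the self-adjoint case, the spectral data are described by Theorems~\ref{thm:nsc} and~\ref{thm:loc}.
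\end{thm}

\begin{proof}
Only the first assertion needs a proof. Let $\al > 1$; the other case differs by a change of signs. We have $M = -P^{-1}N^{-1}$. By \eqref{cayley} and \eqref{Rsmall}, $M(-\ka^2) = -\ka(D + o(1))$ as $\ka \to +\iy$. The entries of $U^\dagger DU$ are $(d_1 \pm d_2)/2 \ne 0$. By Hadamard's theorem, the spectra determine each entry of \eqref{cramer} up to a constant factor, and the asymptotics fix this factor. So $N$ is determined, and Theorem~\ref{thm:stab} applies.
\end{proof}

For the remaining values of $\al$, uniqueness holds by \cite{Bond}, but no H\"older estimate is possible, even under a priori bounds on many derivatives. Let $M^\circ$ correspond to $p = q = 0$.

\begin{thm}
Let $\al \in (-1,1) \cup (\mathbb C \setminus \mathbb R)$ and $l \in \mathbb N$. There are $c > 0$ and functions $p_n = -q_n \in C_0^\iy(-1,1)$, bounded in $C^l[-1,1]$, such that
$$
\|p_n\|_{W_2^{-1}} \ge C^{-1}n^{-l-3}, \qquad |M_n(-\ka^2) - M^\circ(-\ka^2)| \le C_\de\, 2^{-n}e^{-c|\ka|}.
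$$
The second estimate holds for each $\de > 0$ and all $\ka \in \mathbb C$ at distance at least $\de$ from the poles of $M^\circ(-\ka^2)$.
\end{thm}

\begin{proof}
Put $d_{1,2} = (\al \pm 1)^{-1/2}$. If $p$ is odd and $q = -p$, then the only non-zero entry of $Q$ is $Q_{12}(x) = 2p(1 - x)$. The system \eqref{eqinv} is then triangular. By Green's formula, the only non-zero entry of $M - M^\circ$ is
$$
M_{12}(-\ka^2) = -\frac{2d_1^2}{\psi(1)}\int_0^1p(y)\psi(y)\, dy, \qquad \psi(y) = \cosh(\ka d_1y)\,\frac{\sinh(\ka d_2y)}{\ka d_2}.
$$
Our assumption on $\al$ means that $d_1/d_2 \notin \mathbb R$. So $|\re\ka d_1| + |\re\ka d_2| \ge 3c|\ka|$ for some $c > 0$, and $|\psi(1)| \ge C_\de^{-1}e^{2c|\ka|}$ away from the poles. Choose $\eps \in (0,\frac12)$ with $3\eps(|d_1| + |d_2|) \le c$, and a real non-zero $\chi \in C_0^\iy(0,1)$. Define the odd function $p_n$ by
$$
p_n(y) = n^{-l}2^{-n}\sum_{j=0}^n(-1)^j\binom nj\chi(ny/\eps - j), \quad y > 0.
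$$
The summands have disjoint supports in $(0,2\eps)$, so $p_n$ is bounded in $C^l$. Testing against the middle bump gives the lower bound. The integral of $p_n\psi$ is at most $C2^{-n}$ times the largest $n$-th difference of $\psi$ with step $\eps/n$ on $[0,2\eps]$. By Cauchy's inequality, this difference does not exceed
$$
(\eps/n)^n\, n!\,\eps^{-n}\max_{|y| \le 3\eps}|\psi(y)| \le Ce^{c|\ka|}. \qedhere
$$
\end{proof}

\begin{remark}
Consider \eqref{equ} on $(-\iy,0) \cup (0,\iy)$, with real $\al > 1$ and Neumann-type conditions at $\pm0$. The substitution $Y = [u(x),u(-x)]^T$ gives \eqref{eqY} with $W = I$ and $P = \left[\begin{smallmatrix}\al & 1 \\ 1 & \al\end{smallmatrix}\right]$. Hence the spectral functions of the non-negative operators of this form are exactly the $(2 \times 2)$ measures satisfying \eqref{GL} with $G = P^{1/2}$.
\end{remark}

\begin{remark} \label{rem:C}
Condition (C) in Theorem~\ref{thm:nsc} cannot be dropped. Take $m = 2$ and a positive problem with diagonal $\sigma$ and $H$, and choose each $v_n$ along a coordinate axis. Move $v_1$ to the other axis. Conditions (A) and (B) remain valid. By uniqueness, a problem with the new data would again be diagonal, and then one of its scalar components would violate (A). For $P = W = I$, such data are excluded by an explicit completeness condition \cite{Bond-char}. We do not know an explicit replacement for (C) when the velocities differ.
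\end{remark}

\section*{Appendix}
\setcounter{section}{6}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\rho \ge 0$. Write $\det R(x,i\rho) = e^{-i\varphi(x,\rho)}$, where $\varphi$ is continuous and $\varphi(x,0) = m\pi$. By \eqref{discr}, the Hermitian matrix $\Lambda = -iF(i\rho)$ is non-decreasing in $\rho$ between its poles. At $\xi_l$, exactly $\rank A_l$ of its eigenvalues $\Lambda_j$ jump from $+\iy$ to $-\iy$. The eigenvalues of $R(x,i\rho)$ are $e^{-i\vartheta_j}$, where $\vartheta_j = \pi + 2\arctan\Lambda_j \in (0,2\pi)$. Hence, away from the poles,
\begin{equation} \label{phase}
\varphi(x,\rho) = 2\pi n_x(\rho) + \sum_{j=1}^m\vartheta_j(x,\rho).
\end{equation}

In \eqref{sys} with $\ka = i\rho$, remove the factors $e^{\mp i\rho Dx}$ from $f_\pm$. Since $k_{ij} = 0$ for $d_i = d_j$, each coefficient of the resulting system is an integrable function times $e^{i\rho\gamma x}$ with some $\gamma \ne 0$. By the Riemann-Lebesgue lemma, the primitives of these coefficients tend to zero uniformly as $\rho \to \iy$. An integration by parts shows that the fundamental matrix tends to the identity. Therefore, uniformly in $x$,
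$$
R(x,i\rho) = e^{-i\rho D(1-x)}R(1,i\rho)e^{-i\rho D(1-x)} + o(1).
$$
By continuity in $x$, we get $\varphi(0,\rho) = \varphi(1,\rho) + 2\rho\tr D + o(1)$. Together with \eqref{phase} and $n^\circ(\rho) = \pi^{-1}\rho\tr D + O(1)$, this proves the first assertion.

Let $n_1$ be bounded. Then at $x = 1$ we have $F = \ka A + O(\ka^{-1})$. So $R(1,\ka) \to 2\Pi - I$ as $\ka \to \iy$, where $\Pi$ is the orthogonal projector onto $\Ran A$. Since $R(1) - J \in \cH_1^2$, we get $\Pi = T$. With a suitable numbering, $\vartheta_j(1,\rho) \to \beta_j$, where $\beta_j = 2\pi$ if $\epsilon_j = 1$ and $\beta_j = \pi$ if $\epsilon_j = -1$. Furthermore, $R(0,i\rho) = Je^{-2i\rho D} + o(1)$. If $\rho$ stays at distance at least $\eps$ from $\{\rho_n^\circ\}$, then the eigenvalues of this matrix stay away from $1$. So, up to numbering and an error $o(1)$, the angle $\vartheta_j(0,\rho)$ is the remainder of $\beta_j + 2\rho d_j$ modulo $2\pi$. Now \eqref{phase} gives, for large $\rho$,
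$$
n_0(\rho) - n_1(\iy) = \sum_{j=1}^m\left\lfloor\frac{\beta_j + 2\rho d_j}{2\pi}\right\rfloor = n^\circ(\rho). \qedhere
$$
\end{proof}

\end{document}
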